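\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\dv}{\mathop{\rm div}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{notion}{Notion}

\begin{document}

\begin{center}
{\LARGE\bf Classification of Generalized Symmetries\\[.5ex]
and Conservation Laws of the Full Boltzmann Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all generalized symmetries of the spatially inhomogeneous Boltzmann equation in dimension $n\ge2$,
with a general collision kernel (with or without angular cutoff) and an arbitrary external force $F(t,x)$.
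A symmetry may have any order in the space derivatives and may depend on the velocity profile
nonlinearly and nonlocally. We prove that it is always a Lie point symmetry of an explicit form.
For $n=3$ and $F=0$ the whole algebra is therefore the classical one, of dimension 11, 12 or 13.
In the same generality we show that all conservation laws come from collision invariants,
and that every nonconstant differential substitution between two Boltzmann equations
is an explicit point transformation.
\end{abstract}

\section{Introduction}

A list of symmetries of a physical model is most useful when it is known to be complete.
For differential equations, higher-order symmetries are the usual sign of a hidden linearization
or of integrability, so point transformations alone do not settle the question.
For an integro-differential equation they are an even narrower class:
the equation is nonlocal in some of its variables, and its symmetries may be nonlocal in them too.

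We study the class of Boltzmann equations
\begin{gather}
f_t+v\cdot\nabla_xf+F(t,x)\cdot\nabla_vf=Q(f,f),\label{B}\\
Q(f,f)(w)=\int_{\R^n}\int_{S^{n-1}}B(r,\theta)\bigl(f(w_+)f(w_-)-f(w)f(w')\bigr)\,d\sigma\,dw',\nonumber
\end{gather}
where $r=|w-w'|$, $w_\pm=\frac12(w+w'\pm r\sigma)$, and $\theta$ is the angle between $\sigma$ and $w-w'$.
Here $v\in\R^n$, $n\ge2$, and $(t,x)$ ranges over the product $\cO$ of an open interval and a domain in $\R^n$.
The arbitrary elements are a smooth force $F$ and a kernel $B$ that is smooth and positive for
$r>0$, $0<\theta<\pi$ and satisfies
\begin{equation}\label{growth}
\int_{S^{n-1}}B(r,\theta)\sin^2\theta\,d\sigma\le C(r^{\gamma_0}+r^{\gamma_1})
\quad\mbox{for some}\quad -n-2<\gamma_0\le\gamma_1 .
\end{equation}
Symmetrizing $B$ does not change $Q$, so we always assume $B(r,\theta)=B(r,\pi-\theta)$.
For $n=3$ the class contains hard spheres and all repulsive potentials $|x|^{-s}$ with $s>1$.
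The latter give $B=r^\gamma B_0(\theta)$ with $\gamma=1-4/s$.

Group methods were applied to the BGK and Boltzmann equations by
A.I.~Bunimovich and A.V.~Krasnoslobodtsev (1983, \cite{BK}).
Yu.N.~Grigoriev and S.V.~Meleshko (1987, \cite{GM}) developed a direct method of solving
determining equations with nonlocal terms; see also~\cite{GIKM}.
A.V.~Bobylev and N.Kh.~Ibragimov (1989, \cite{BI}) related the symmetries of the Boltzmann equation,
including a projective one, to those of particle dynamics and gas dynamics.
Invariant solutions were classified in~\cite{GMS}.
The closest work to ours is that of A.V.~Bobylev and V.A.~Dorodnitsyn (2009, \cite{BD}),
who calculated the point transformations admitted by the full equation.
More recently, source terms were treated by preliminary group classification~\cite{KSGM},
and K.S.~Platonova and A.V.~Borovskikh (2020, \cite{PB}) derived an equivalence group and classifying
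relations in the presence of forces.

These results on the full equation concern point transformations.
As far as we know, it has remained open whether \eqref{B} has symmetries or conservation laws
that are of higher order or nonlocal in the velocity. Its two natural reductions have many.
Free transport has symmetries of every order.
The spatially homogeneous equation for Maxwell molecules ($\gamma=0$) has the second-order symmetry $\Delta_vf$,
which generates convolution with Maxwellians~\cite{Bobylev}.
For any kernel, a symmetry of the homogeneous equation can also be multiplied by an arbitrary function of
mass, momentum and energy.

Our aim is to prove that nothing of this kind exists for the full equation.
We do not bound the order, and we assume neither polynomiality nor analyticity.

The proof takes two variations of the determining equation and splits them with respect to the space frequencies.
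The leading term turns out to be a differential operator in $v$, and its symbol obeys an additive law on a resonance set.
This follows the spirit of the arguments of Coleman and Mandula~\cite{CM} and of Zakharov and Schulman~\cite{ZS}.
The main difficulty is that the coefficients are unknown functionals of~$f$.
We deal with it by counting independent equations of a fixed linear form,
as is done for classifying conditions in~\cite{NP,PI}.
For a generic velocity profile there are too many such equations to be compatible (Lemma~\ref{generic}).

Section~\ref{notions} gives the definitions.
The classification is stated in Section~\ref{results} and specialized to $F=0$ in Section~\ref{free}.
Sections~\ref{split} and~\ref{proofs} contain the proofs.
Transformations between different equations of the class are described in Section~\ref{equiv}.

\section{Collision operator and basic notions}\label{notions}

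Let $\cD$ and $\cS$ be the spaces of test functions and of Schwartz functions of the velocity.
Let $\cP$ be the Fr\'echet space of smooth functions that are $O(|v|^N)$ at infinity, where $N$ is arbitrary but fixed.
We define the symmetric bilinear operator $Q$ by its weak form (see~\cite{Villani}),
\begin{equation}\label{weak}
\int Q(h,g)\chi\,dv=\frac12\iint h(w)g(w')\int B\,
\bigl(\chi(w_+)+\chi(w_-)-\chi(w)-\chi(w')\bigr)\,d\sigma\,dw\,dw',
\end{equation}
in which the integration over $\sigma$ is first done at fixed $\theta$.
For three velocities $v$, $w$, $w'$ we write
\[
p=v-w,\qquad p'=v-w',\qquad q=p\cdot p'.
\]
The next lemma collects standard facts. Formula~\eqref{Carleman} is Carleman's representation.

\begin{lemma}\label{Qlemma}
The map $Q\colon\cS\times\cS\to\cS$ is continuous. If $h,g\in\cS$ vanish near $v$, then
\begin{equation}\label{Carleman}
Q(h,g)(v)=\iint\Gamma(v,w,w')h(w)g(w')\,dw\,dw',\qquad
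\Gamma=W\delta(q),\quad W=2^{n-1}r^{2-n}B(r,\theta),
\end{equation}
where $r=|w-w'|$ and $\tan(\theta/2)=|p|/|p'|$. The measure $|p|^2|p'|^2\Gamma\,dw\,dw'$ is tempered.
\end{lemma}

\begin{proof}
By Taylor's formula and averaging at fixed $\theta$, the inner integral in~\eqref{weak} is bounded by
$Cr^2\int B\sin^2\theta\,d\sigma$ times the maximum of $|\nabla^2\chi|$ on the ball with diameter $[w,w']$.
Since $Q$ commutes with translations, it obeys the Leibniz rule.
Take $\chi=v^\alpha e^{-i\zeta\cdot v}$ and use~\eqref{growth}.
Then every $\p^\alpha_\zeta(\zeta^\beta\widehat Q)$ is bounded by $(1+|\zeta|)^2$ times
Schwartz seminorms of $h$ and $g$. This proves continuity.

If $\chi$ is supported near $v$, only the gain terms remain in~\eqref{weak}.
The points $w_\pm$ run over the sphere with diameter $[w,w']$, and there
$d\sigma=2^{n-1}r^{2-n}\delta(q)\,dv$. This gives~\eqref{Carleman}.
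The last claim follows from~\eqref{growth} and the equality $2|p||p'|=r^2\sin\theta$ on $q=0$.
\end{proof}

We regard \eqref{B} as an evolution equation in $(t,x)$ for a function-valued unknown,
\[
f_t=E:=Q(f,f)-v\cdot\nabla_xf-F\cdot\nabla_vf .
\]
Let $M=e^{-|v|^2}$, and let $f_\alpha$ stand for $\p_x^\alpha f$. Denote by $J_k$ the set of jets
\[
z=(t,x,(f_\alpha)_{|\alpha|\le k}),\qquad (t,x)\in\cO,\quad f\in M+\cD,\quad f>0,\quad f_\alpha\in\cD\ \ (\alpha\ne0).
\]

\begin{notion}
A \emph{differential function} of order at most $k$ is a map $\eta$ from $J_k$ to $\cS$ or to $\cP$
with the following properties.
\begin{enumerate}\itemsep=0pt
\item[(i)] It is smooth on every finite-dimensional affine slice of $J_k$.
\item[(ii)] Its differentials at each point extend to continuous multilinear maps on
$\R^{1+n}\times\cS\times\dots\times\cS$ with values in $C^\infty(\R^n)$.
For fixed arguments, each extended differential is smooth on the slices, and its derivative is the next one.
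\end{enumerate}
\end{notion}

Every smooth map of Schwartz spaces restricts to a differential function.
Thus $\eta$ may contain $v$-derivatives, moments, nonlinear integral operators and changes of the velocity argument.
Expressions such as $f\ln f$ are allowed as well.
Taking $J_k$ small only strengthens the results: a continuous function on any larger class of jets
in which $J_k$ is dense is determined by its restriction.

Let $D_x$ and $D_t$ be the total derivatives, where $D_tf_\alpha=D_x^\alpha E$. Property~(ii) gives a meaning to $D_t\eta$. Put
\[
\cT=D_t+v\cdot D_x+F\cdot\nabla_v,\qquad L_fh=2Q(f,h),
\]
and let $L_f^*\colon\cS'\to\cS'$ be the transpose of $L_f$.

\begin{notion}
A differential function $\eta$ with values in $\cS$ is a \emph{generalized symmetry} of \eqref{B} if
\begin{equation}\tag{S}
\cT\eta=L_f\eta\quad\mbox{on }J_{k+1}.
\end{equation}
A differential function $\eta$ with values in $\cP$ is a \emph{cosymmetry} if
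\begin{equation}\tag{C}
\cT\eta=-L_f^*\eta\quad\mbox{on }J_{k+1}.
\end{equation}
A \emph{differential substitution} from \eqref{B} to the equation with arbitrary elements $\tilde B$, $\tilde F$
consists of a diffeomorphism $(t,x)\mapsto(\tilde t,\tilde x)$ and a differential function
$\tilde f=\eta$ with values in $\cS$ such that
\begin{equation}\tag{T}
(D_{\tilde t}+\tilde v\cdot D_{\tilde x}+\tilde F\cdot\nabla_{\tilde v})\eta=\tilde Q(\eta,\eta)\quad\mbox{on }J_{k+1}.
\end{equation}
\end{notion}

These are the usual definitions for evolution equations~\cite{Olver}.
A point vector field $\tau\p_t+X\cdot\nabla_x+Y\cdot\nabla_v+\varphi\p_f$ corresponds to
$\eta=\varphi-\tau E-X\cdot\nabla_xf-Y\cdot\nabla_vf$.
By a \emph{conservation law} we mean an identity $D_t\rho+\dv j=0$ for scalar functionals of $z$, where the derivatives
$\p\rho/\p f_\alpha$ are differential functions with values in $\cP$.
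As usual, it is identified with its characteristic $\sum(-D_x)^\alpha\p\rho/\p f_\alpha$, which is a cosymmetry.

\section{Results of classification}\label{results}

\begin{theorem}\label{sym}
The generalized symmetries of equation~\eqref{B} are exactly the point symmetries
\begin{equation}\label{field}
\tau\p_t+X\cdot\nabla_x+(X_t+\kappa v+Rv)\cdot\nabla_v+\mu f\p_f,\qquad X=(\tau_t+\kappa)x+Rx+X^0,
\end{equation}
where $\tau$, $\kappa$, $X^0$ are functions of $t$, $R$ is a constant skew-symmetric matrix, $\mu$ is a constant, and
\begin{gather}
\tau_{tt}+2\kappa_t=0,\label{c0}\\
\kappa\,rB_r+(\mu+\tau_t+n\kappa)B=0,\label{cB}\\
X_{tt}=\tau F_t+(X\cdot\nabla)F-(F\cdot\nabla)X+2\tau_tF.\label{cF}
\end{gather}
\end{theorem}

Equations \eqref{c0} and \eqref{cB} divide the kernels into three types.
\begin{enumerate}\itemsep=0pt
\item $B$ is not of the form $r^\gamma B_0(\theta)$. Then $\kappa=0$ and $\mu=-\tau_t$.
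\item $B=r^\gamma B_0(\theta)$ with $\gamma\ne2-n$. Then $\kappa_t=0$ and $\mu=-\tau_t-(n+\gamma)\kappa$.
\item $B=r^{2-n}B_0(\theta)$. Then $\mu=-\tau_t-2\kappa$, and $\kappa$ may depend on $t$.
\end{enumerate}

\begin{theorem}\label{cosym}
The cosymmetries of equation~\eqref{B} are exactly the functions
\[
\eta=c_0(t,x)+c_1(t,x)\cdot v+c_2(t,x)|v|^2\quad\mbox{with}\quad \cT\eta=0 .
\]
Hence every conservation law has the same characteristic as a classical one, with density $\int\eta f\,dv$.
\end{theorem}

\section{Classification for the subclass with {\mathversion{bold}$F=0$}}\label{free}

For $F=0$, equation~\eqref{cF} reduces to $\tau_{ttt}=0$, $X^0_{tt}=0$. The symmetries common to all kernels form the algebra
\[
A^{\ker}=\langle\p_t,\ \p_{x_i},\ t\p_{x_i}+\p_{v_i},\
x_i\p_{x_j}-x_j\p_{x_i}+v_i\p_{v_j}-v_j\p_{v_i},\ t\p_t+x\cdot\nabla_x-f\p_f\rangle .
\]
Its extensions are listed in Table~1. The operators themselves are known~\cite{BI,BD}.
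Theorem~\ref{sym} shows that they exhaust the generalized symmetries.

\begin{center}\renewcommand{\arraystretch}{1.3}
Table 1: Case $F=0$\\[1ex]\small
\begin{tabular}{|c|c|l|c|}
\hline
N & $B$ & Operators added to $A^{\ker}$ & Dimension for $n=3$\\
\hline
1 & not a power of $r$ & none & 11\\
2 & $r^\gamma B_0(\theta)$, $\gamma\ne2-n$ & $x\cdot\nabla_x+v\cdot\nabla_v-(n+\gamma)f\p_f$ & 12\\
3 & $r^{2-n}B_0(\theta)$ & $x\cdot\nabla_x+v\cdot\nabla_v-2f\p_f$, & 13\\
 & & $t^2\p_t+tx\cdot\nabla_x+(x-tv)\cdot\nabla_v$ & \\
\hline
\end{tabular}
\end{center}

Splitting the equation $\cT\eta=0$ of Theorem~\ref{cosym} with respect to $v$ gives the basis
\[
1,\quad v_i,\quad |v|^2,\quad x_i-tv_i,\quad x_iv_j-x_jv_i,\quad v\cdot(x-tv),\quad |x-tv|^2 .
\]
Thus for $n=3$ there are exactly thirteen conservation laws, whatever the kernel.

\begin{corollary}
For a fixed kernel and any force, the space of generalized symmetries has dimension at most that for $F=0$.
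\end{corollary}

\begin{proof}
Evaluate \eqref{cF} and its divergence at a fixed $x$. Together with~\eqref{c0}, this gives a linear system of ODEs
solved for $\tau_{ttt}$, $\kappa_t$ and $X^0_{tt}$. A symmetry is therefore determined by $R$ and the values of
$\tau$, $\tau_t$, $\kappa$, $\kappa_t$, $X^0$, $X^0_t$ at one instant.
For $F=0$, all values permitted by the type of the kernel occur.
\end{proof}

\section{Splitting of the determining equations}\label{split}

We begin with two nondegeneracy properties of the collision operator.

\begin{lemma}\label{nonlocal}
Let $\varphi\in\cS$, and suppose $Q(\varphi,h)=Z\cdot\nabla h+ch$ for all $h\in\cD$, where $Z$ and $c$ are smooth functions of $v$.
Then $Z=0$, $c=0$ and $\varphi=0$.
\end{lemma}

\begin{proof}
By \eqref{weak}, $Q(\varphi,h)$ is orthogonal to $1$ and $v_i$. This gives $c=\dv Z$ and then $Z=0$. So $Q(\varphi,h)=0$.

Suppose $\hat\varphi(\zeta_0)\ne0$ for some $\zeta_0\ne0$.
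Choose a nonzero radial function $\rho_0\ge0$ in $\cS$ whose Fourier transform is supported in a small ball about the origin.
Put $\rho=|v|^{2j}\rho_0$ and $\varphi_1=\rho\cos(\zeta_0\cdot v)$.
Then $\varphi_1$ is the convolution of $\varphi$ with a Schwartz function, so $Q(\varphi_1,h)=0$ by translation invariance.

For large $j$, cutting $\varphi_1$ off in a shrinking neighbourhood of the origin changes it arbitrarily little in the seminorm that controls
$Q(\cdot,h)(0)$. By Lemma~\ref{Qlemma} and dominated convergence, \eqref{Carleman} therefore holds at $v=0$
for $\varphi_1$ and any $h\in\cD$ vanishing near $0$.
Take $h(w')=h_1(|w'|)h_2(w'/|w'|)$ with $0\le h_1\not\equiv0$. We obtain
\[
\int_{S^{n-1}}h_2(e)I(e)\,de=0,\qquad I(e)=\int_{e^\perp}\omega(|w|)\rho(w)\cos(\zeta_0\cdot w)\,dw,
\]
where $\omega>0$ and $\omega\rho$ is integrable over $e^\perp$.
The function $I$ is continuous, and it is positive for $e\parallel\zeta_0$. Since $h_2$ is arbitrary, this is a contradiction.
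\end{proof}

Fix $v$. Let $K^\beta_f(w)$ be the distribution $h\mapsto\p^\beta(L_fh)(v)$ on the set $w\ne v$. It is linear in~$f$.
Let $\Pi_w$ be the orthogonal projection onto $(v-w)^\perp$.

\begin{lemma}\label{generic}
Let $\mathcal C$ be a finite-dimensional space of polynomials $c(\xi,\zeta)=\sum c_\beta(\xi)\zeta^\beta$ on $\R^n\times\R^n$.
There is $\psi\in\cD$ with the following property. For every $f\in\cS$ and all but finitely many $s$, the system
\begin{equation}\label{template}
\sum_\beta c_\beta(\Pi_w\xi)K^\beta_{f+s\psi}(w)=0\quad\mbox{on }w\ne v,\quad\mbox{for all }\xi\in\R^n,
\end{equation}
has only the zero solution $c\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $\psi\in\cD$ vanish near $v$. By \eqref{Carleman},
$K^\beta_\psi(w)=2\p_v^\beta\int\Gamma\psi(w')\,dw'$ is a smooth function of $w\ne v$.
Its value at $w$ depends only on $\psi$ near the hyperplane $H_w=v+(v-w)^\perp$.
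For $\xi\perp v-w$ define a linear functional on $\mathcal C$ by
\[
\lambda^\psi_{w,\xi}(c)=\sum_\beta c_\beta(\xi)K^\beta_\psi(w).
\]
We construct $\psi$ and $\dim\mathcal C$ pairs $(w_i,\xi_i)$ for which these functionals are independent.

Start with $\psi=0$ and no pairs. Suppose $j<\dim\mathcal C$ independent functionals have been found,
and let $c\ne0$ be annihilated by them.
Let $c^{\rm top}$ be the part of $c$ of highest degree $l$ in $\zeta$.
Choose $(\xi,\zeta)$ generic, so that $c^{\rm top}(\xi,\zeta)\ne0$, $\xi\cdot(v-w_i)\ne0$ for $i\le j$,
and $\zeta$ is neither parallel nor orthogonal to~$\xi$.
Write $\zeta=p+p'$ with $p\perp\xi$ and $p'\parallel\xi$, and put $w=v-p$, $w'=v-p'$.
The point $w'$ lies on $H_w$ but on no $H_{w_i}$. Since $\nabla_vq=p+p'$, we have
\[
c(\xi,\p_v)\Gamma=c^{\rm top}(\xi,\nabla_vq)\,W\delta^{(l)}(q)+\mbox{terms with lower derivatives of }\delta .
\]
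As a distribution in the last argument of $\Gamma$, this is nonzero near $w'$.
Hence $\lambda^{\psi_1}_{w,\xi}(c)\ne0$ for some $\psi_1$ supported close to $w'$.
Adding $\psi_1$ to $\psi$ does not change the first $j$ functionals.
For one of the functions $\psi$ and $\psi+\psi_1$, the new functional does not annihilate $c$. This completes the induction step.

Now test \eqref{template}, for $\xi=\xi_i$, against a sufficiently close approximation of the delta function at $w_i$.
We get a square linear system for $c$. Its determinant is a polynomial in $s$ with a nonzero leading coefficient.
\end{proof}

We treat (S), (C) and (T) together. Denote the velocity argument of $\eta$ by $u$. All three equations have the form
\begin{equation}\label{unified}
(aD_t+b\cdot D_x+G\cdot\nabla_u)\eta=\mathcal R .
\end{equation}
In (S) and (C) we have $a=1$, $b=u$, $G=F$.
In (T) we have $a\p_t+b\cdot\nabla_x=\p_{\tilde t}+u\cdot\nabla_{\tilde x}$ and $G=\tilde F$.
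The functions $a$ and $b$ are affine in $u$ and never vanish together.
Where $a\ne0$ we put $v=b/a$. The map $u\mapsto v$ is an invertible projective transformation,
and it is the identity in (S) and (C).

Let $\ell h$ and $\Omega(h,g)$ be the first and second variations of $\eta$ in the directions $h(x,\cdot)$ and $g(x,\cdot)$.
They are differential operators in $x$. Put $E'h=L_fh-w\cdot\nabla_xh-F\cdot\nabla_wh$, where $w$ is the velocity argument of $h$.
Varying \eqref{unified} once and twice gives
\begin{gather}
a(\ell_th+\ell E'h)+(b\cdot D_x+G\cdot\nabla_u-\Lambda)\ell h=S^1h,\label{var1}\\
a\bigl(\Omega_t(h,g)+\Omega(E'h,g)+\Omega(h,E'g)+2\ell Q(h,g)\bigr)\nonumber\\
\qquad{}+(b\cdot D_x+G\cdot\nabla_u-\Lambda)\Omega(h,g)=S(h,g).\label{var2}
\end{gather}
The subscript $t$ means that $D_t$ is applied to the coefficients. The operator $S^1$ contains no $x$-derivatives of $h$, and
\[
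\begin{array}{lll}
\mbox{(S):}&\Lambda=L_f,&S=2Q(\ell h,g)+2Q(h,\ell g);\\[.5ex]
\mbox{(C):}&\Lambda=-L_f^*,&S=-L_h^*\ell g-L_g^*\ell h;\\[.5ex]
\mbox{(T):}&\Lambda=2\tilde Q(\eta,\cdot),\quad&S=2\tilde Q(\ell h,\ell g).
\end{array}
\]

Substitute $e^{\xi\cdot x}h(w)$ and $e^{\xi'\cdot x}g(w')$ with $h,g\in\cD$, and cancel the exponentials.
All terms become polynomials in $(\xi,\xi')$.
Let $A_j(\xi)$, $\Omega_j$ and $S_j$ be the homogeneous parts of degree $j$ of $\ell$, $\Omega$ and $S$; we set $\Omega_{-1}=0$.
For fixed $z$ and $u$ we identify $A_j$ with its distribution kernel in $w$, and $\Omega_j$ with its kernel in $(w,w')$. Put
\[
\Delta=p\cdot\xi+p'\cdot\xi',\qquad d=k\ \mbox{ in (S) and (C)},\qquad d=2k\ \mbox{ in (T)}.
\]
Both $S$ and $\ell Q$ have degree at most $d$.

\begin{lemma}\label{main}
Let $\eta$ have order at most $k$ and satisfy {\rm(S)}, {\rm(C)} or {\rm(T)}.
\begin{enumerate}\itemsep=0pt
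\item[\rm(a)] Where $a=0$, $A_kh(u)=0$. Where $a\ne0$,
$A_kh(u)=\sum_{|\beta|\le k}c_\beta(u;\xi)\p^\beta h(v)$ with smooth coefficients,
and $\sum c_\beta\zeta^\beta$ is invariant under $\zeta\mapsto\zeta+s\xi$.
\item[\rm(b)] $\Omega_j=0$ for $j>d$, and $\Omega_d(h,g)=0$ if $h$ and $g$ have disjoint supports.
\item[\rm(c)] Let $a(u)\ne0$, and let $h$ and $g$ have disjoint supports that do not contain $v$. Then at $u$
\begin{equation}\label{key}
a\,(\Delta\Omega_{d-1})(h,g)=S_d(h,g)-2aA_d(\xi+\xi')Q(h,g).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the least integer $\ge d$ that bounds the degree of $\Omega$ on all of $J_k$.
The terms of degree $k+1$ in \eqref{var1} and of degree $m+1$ in \eqref{var2} give
\[
\bigl((b-aw)\cdot\xi\bigr)A_k=0,\qquad \bigl((b-aw)\cdot\xi+(b-aw')\cdot\xi'\bigr)\Omega_m=0 .
\]
Near a point where some coefficient of a linear form is nonzero, multiplication by this form is injective on polynomials
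with distribution coefficients. So both kernels vanish if $a=0$.
If $a\ne0$, they are supported at $w=v$ and at $w=w'=v$, respectively. In particular,
\[
\Omega_m(h,g)(u)=\sum c_{\beta\beta'}(\xi,\xi')\,\p^\beta h(v)\,\p^{\beta'}g(v).
\]
By density this also holds for $h,g\in\cS$.

The symbol $\sum c_{\beta\beta'}\zeta^\beta\zeta'^{\beta'}$ is annihilated by
$e=\xi\cdot\nabla_\zeta+\xi'\cdot\nabla_{\zeta'}$.
In the Fischer scalar product the adjoint of $e$ is $e^*=\zeta\cdot\nabla_\xi+\zeta'\cdot\nabla_{\xi'}$.
If $c$ is the component of the symbol of degree $l$ in $(\zeta,\zeta')$, then
$\|e^*c\|^2=\langle[e,e^*]c,c\rangle=(m-l)\|c\|^2$.
Therefore only terms with $|\beta|+|\beta'|\le m$ occur. The same argument applies to $A_k$.
Its coefficients are smooth because $A_kh$ is smooth for every $h$. This proves~(a).

Let $h$ and $g$ have disjoint supports. Then $\Omega_m(h,g)=0$ for all $z$ and $u$.
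Its total derivatives vanish as well; for $D_t$ we use property~(ii) and the density of $\cD$ in $\cS$.
So the terms of degree $m$ in \eqref{var2} reduce, where $a\ne0$, to
\begin{equation}\label{degm}
a\bigl((\Delta\Omega_{m-1})(h,g)+\Omega_m(L_fh,g)+\Omega_m(h,L_fg)\bigr)=S_m(h,g)-2aA_m(\xi+\xi')Q(h,g).
\end{equation}

Suppose $m>d$. Then the right-hand side is zero. Fix $z$ and $u$ with $a\ne0$, and take $h$ supported away from $v$ and $g$ supported near $v$.
Equation~\eqref{degm} becomes
\[
\Delta\Omega_{m-1}+\sum c_{\beta\beta'}(\xi,\xi')\,K_f^\beta(w)\otimes(-\p)^{\beta'}\delta(w'-v)=0 .
\]
This is a polynomial identity in $\xi$. We may therefore replace $\xi$ by the smooth function
$\Pi_w\xi-(p'\cdot\xi')p/|p|^2$ of $(w,w')$, which makes $\Delta$ vanish identically.

If $\Omega_m\ne0$ at $(z,u)$, choose $\beta'$ of maximal length among the nonzero coefficients.
Test the identity in $w'$ against a function equal to $(w'-v)^{\beta'}$ near $v$. The result is
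\[
\sum_\beta c_{\beta\beta'}(\Pi_w\xi,\xi')K_f^\beta(w)=0\quad\mbox{on }w\ne v .
\]
For a suitable fixed $\xi'$ this is a nonzero solution of \eqref{template}, with $s=0$, among the polynomials of degree at most $2m$.
Apply this observation to the jets obtained from $z$ by replacing $f$ with $f+s\psi$.
They lie in $J_k$ for small $s$. By Lemma~\ref{generic}, $\Omega_m$ vanishes at $u$ for all but finitely many of them.
By continuity it vanishes for $s=0$.

Thus $\Omega_m\equiv0$, contrary to the choice of $m$. Hence $m=d$, which proves~(b).
Under the assumptions of~(c), the two terms with $L_f$ in \eqref{degm} vanish at $u$, and we get~\eqref{key}.
\end{proof}

We shall always use \eqref{key} through the following \emph{resonance rule}.
Suppose that, near a point $(w,w')$ with $p\ne0$, the kernel of its right-hand side is $\sum_{j\le l}b_j\delta^{(j)}(\phi)$,
where $\phi=0$ and $d\phi\ne0$ at this point, and the $b_j$ are smooth and polynomial in $(\xi,\xi')$.
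Then $b_l=0$ at this point for all $(\xi,\xi')$ with $\Delta=0$.
Indeed, replacing $\xi$ by $\xi-\Delta p/|p|^2$ annihilates the left-hand side,
and a sum of this form can vanish only if its leading coefficient vanishes on $\phi=0$.

\section{Proof of Theorems \ref{sym} and \ref{cosym}}\label{proofs}

Here $u=v$. If $A_k\ne0$ at a jet $z$, let $l$ be its maximal order as a differential operator in~$v$,
and let $P(v;\xi,\zeta)\not\equiv0$ be its symbol of order $l$.
The symbol is homogeneous of degree $k$ in $\xi$ and of degree $l$ in $\zeta$.
Note that
\[
\nabla_vq=p+p',\qquad -\nabla_wq=p',\qquad -\nabla_{w'}q=p .
\]

\begin{proof}[Proof of Theorem \ref{sym}]
{\bf Step 1: the order is at most one.}
We may assume $k\ge1$. Suppose $A_k\ne0$ at $z$. The kernel of the right-hand side of \eqref{key} is
$2\bigl(A_k(\xi)^*_w+A_k(\xi')^*_{w'}-A_k(\xi+\xi')_v\bigr)\Gamma$,
where the subscript shows the variable on which the operator acts. Since $W>0$, the resonance rule gives
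\begin{equation}\label{add}
P(v;\xi+\xi',p+p')=P(v-p;\xi,p')+P(v-p';\xi',p)
\end{equation}
for all nonzero $p\perp p'$ with $p\cdot\xi+p'\cdot\xi'=0$.

Put $\xi'=0$ and let $p'\to0$. Then
\begin{equation}\label{perp}
P(v;\xi,p)=P(v-p;\xi,0)\quad\mbox{for }p\perp\xi .
\end{equation}
If $l\ge1$, the right-hand side is zero, and the invariance in Lemma~\ref{main}(a) gives $P\equiv0$.
So $l=0$ and $P=P(v;\xi)$.

Next put $\xi'=\xi\ne0$. Choose orthonormal $e$, $e'$ that are not orthogonal to $\xi$, and let
$p=\varepsilon(e'\cdot\xi)e$, $p'=-\varepsilon(e\cdot\xi)e'$.
As $\varepsilon\to0$, \eqref{add} gives $2^kP=2P$.
Hence $A_k\equiv0$ if $k\ge2$, and the order can be lowered until $k=1$.

For $k=1$ write $P=\xi\cdot V(v)$. By \eqref{perp}, $V(v)-V(w)$ is always parallel to $v-w$.
The factor of proportionality is the same for the three sides of any nondegenerate triangle, so it is constant. Thus
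\[
A_1(\xi)h=\xi\cdot(\tau v-X)h,
\]
where $\tau$ and $X$ depend only on $z$. This also covers the jets where $A_1=0$.

Since $\Omega_2=0$, the functionals $\tau$ and $X$ do not depend on $\nabla_xf$.
The coefficient of $\xi$ in $\Omega_1(h,g)$ is $(v\,d\tau[g]-dX[g])h$.
By Lemma~\ref{main}(b) it vanishes for every $h$ supported outside the support of $g$.
So $d\tau[g]=0$ and $dX[g]=0$. Therefore $\tau$ and $X$ are functions of $(t,x)$.

\medskip\noindent
{\bf Step 2: the symmetry is a point symmetry.}
We have $\eta=-\tau E-X\cdot\nabla_xf+\eta^0$, where $\eta^0$ has order zero.
Let $\ell^0$ be the first variation of $\eta^0$, and put
\[
Y=\cT X-v\,\cT\tau=X_t+(v\cdot\nabla)X-v(\tau_t+v\cdot\nabla\tau).
\]
Differentiating \eqref{B} gives $\cT E=L_fE-F_t\cdot\nabla_vf$ and $\cT f_{x_i}=L_ff_{x_i}-F_{x_i}\cdot\nabla_vf$.
With these identities, the terms of (S) that contain $f_{x_i}$ yield $[v_i,\ell^0]=Y_i$.
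So $\ell^0+Y\cdot\nabla_v$ commutes with every $v_i$ and is a multiplication operator.
Integrating along segments in the convex set of profiles, we find
\[
\eta^0=-Y\cdot\nabla_vf+\varphi(t,x,v,f(v)).
\]
Equation (S) is now equivalent to
\begin{gather}
(\varphi_f-\cT\tau-Y\cdot\nabla_v)Q(f,f)+2Q(f,Y\cdot\nabla_vf-\varphi)\nonumber\\
\qquad{}+Z\cdot\nabla_vf+\varphi_t+v\cdot\varphi_x+F\cdot\varphi_v=0,\label{point}
\end{gather}
where $Z=(\cT\tau)F+\tau F_t+(X\cdot\nabla)F-\cT Y$.

\medskip\noindent
{\bf Step 3: the classifying equation for $B$.}
Fix $z$ and write $\mu(v)=\varphi_f(t,x,v,f(v))$.
Vary \eqref{point} twice, in directions with disjoint supports that do not contain $v$. By \eqref{Carleman},
\begin{equation}\label{kernel}
\bigl(\mu(v)-\mu(w)-\mu(w')-\cT\tau-\dv Y(w)-\dv Y(w')\bigr)\Gamma=\mathcal Y\Gamma,
\end{equation}
where $\mathcal Y=Y(v)\cdot\nabla_v+Y(w)\cdot\nabla_w+Y(w')\cdot\nabla_{w'}$.
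The coefficient of $\delta'(q)$ shows that $\mathcal Yq=0$ on $q=0$. Explicitly,
\[
\sum_{i,j}p_ip'_j(\p_iX_j+\p_jX_i)=(v\cdot p')(p\cdot\nabla\tau)+(v\cdot p)(p'\cdot\nabla\tau)
\quad\mbox{for }p\perp p' .
\]
Splitting with respect to $v$ gives $\nabla\tau=0$, and then the symmetric part of $\nabla X$ is scalar.
Hence $Y=X_t+\kappa v+Rv$ with a scalar $\kappa(t,x)$ and a skew-symmetric $R(t,x)$.

The field $\mathcal Y$ now generates similarities, so $\mathcal Y\Gamma=\kappa(rB_r/B-n)\Gamma$. Equation~\eqref{kernel} becomes
\[
\mu(v)-\mu(w)-\mu(w')=\tau_t+\kappa(n+rB_r/B)\quad\mbox{on }q=0 .
\]
Replace $v$ by the opposite vertex $w+w'-v$ of the rectangle. This changes $\theta$ to $\pi-\theta$ and preserves the right-hand side.
Any two distinct points are opposite vertices of a rectangle, so $\mu(v)$ does not depend on $v$.
For large $|v|$ we have $f(v)=M(v)$, so $\mu$ does not depend on $f$ either.
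Thus $\varphi=\mu(t,x)f+\varphi^0(t,x,v)$ with $\varphi^0(t,x,\cdot)\in\cS$, and \eqref{cB} holds.

\medskip\noindent
{\bf Step 4: the remaining equations.}
By \eqref{cB}, either $\kappa\equiv0$ or $B=r^\gamma B_0(\theta)$.
In both cases $\mu+\tau_t+(n+\gamma)\kappa=0$, where $\gamma$ is arbitrary if $\kappa\equiv0$.
The covariance of $Q$ under Euclidean motions, and under dilations for power kernels, gives
\[
2Q(f,Y\cdot\nabla_vf)-Y\cdot\nabla_vQ(f,f)=-(n+\gamma)\kappa\,Q(f,f).
\]
So the quadratic terms in \eqref{point} cancel. The variation of the remaining terms is
\[
2Q(\varphi^0,h)=Z\cdot\nabla_vh+(\cT\mu)h .
\]
By Lemma~\ref{nonlocal}, $\varphi^0=0$, $Z=0$ and $\cT\mu=0$. In particular $\mu$ is constant. Finally,
\[
\cT Y=X_{tt}+2(v\cdot\nabla)X_t+(v\cdot\nabla)^2X-\tau_{tt}v+(F\cdot\nabla)X-\tau_tF .
\]
Split the equation $Z=0$ with respect to $v$. The quadratic part shows that $X$ is affine in~$x$.
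The linear part gives $R_t=0$ and \eqref{c0}. The constant part is \eqref{cF}.

Conversely, the same computation shows that \eqref{field}--\eqref{cF} imply \eqref{point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cosym}]
Suppose $A_k\ne0$ at some jet, where now $k\ge0$.
Take nonzero $p\perp p'$, and let $h$ and $g$ be supported close to $w$ and $w'$.
The triangle $vww'$ has no right angle at $w$ or at $w'$.
By \eqref{Carleman}, if $\chi$ is supported close to $v$, then $Q(h,\chi)$ vanishes near $w'$ and $Q(g,\chi)$ vanishes near $w$.
Since $A_k$ is a differential operator, it follows that $S_k(h,g)=0$ near $v$.

The resonance rule now gives $P(v;\xi+\xi',p+p')=0$ whenever $\Delta=0$.
Take $\xi'=0$, $p\perp\xi$ and $p'\parallel\xi$. The sums $p+p'$ are dense in $\R^n$, so $P\equiv0$, a contradiction.
Lowering $k$ step by step, we conclude that $\eta=\eta(t,x,v)$.

Varying (C), we get $\int Q(h,g)\eta\,dv=0$ for all $h,g\in\cD$, and by density for all $h,g\in\cS$. Hence also $\cT\eta=0$.
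Put $H(\sigma)=\eta(c+r\sigma/2)+\eta(c-r\sigma/2)$.
By \eqref{weak}, $\int B\,(H(\sigma)-H(e))\,d\sigma=0$ for almost all $c$, $r$ and unit vectors $e$, where $\cos\theta=e\cdot\sigma$.
Multiplying by $H(e)$, integrating in $e$ and symmetrizing, we obtain $\iint B\,(H(\sigma)-H(e))^2\,d\sigma\,de=0$.

So the second difference of $\eta$ along any two orthogonal increments is zero.
The Hessian of $\eta$ in $v$ is then scalar, and it is independent of $v$ because $n\ge2$.
This gives the stated form of $\eta$. The converse follows from~\eqref{weak}.
\end{proof}

\section{Additional equivalence transformations}\label{equiv}

Infinitesimal symmetries say nothing about discrete transformations, noninvertible maps such as convolution with a Maxwellian,
or Miura-type maps between different kernels. Lemma~\ref{main} covers these as well.

\begin{theorem}\label{subst}
In a differential substitution between two equations of the class~\eqref{B}, either $\eta$ does not depend on the $f_\alpha$,
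or the substitution is a point transformation
\begin{equation}\label{tr}
\tilde t=T(t),\quad \tilde x=X=c|T_t|^{1/2}Ox+X^0(t),\quad \tilde v=\frac{X_t+(v\cdot\nabla)X}{T_t},\quad \tilde f=\mu f .
\end{equation}
Here $T_t\ne0$, the constants satisfy $c>0$ and $\mu\ne0$, and $O$ is a constant orthogonal matrix.
Such a transformation connects the two equations if and only if
\begin{equation}\label{trB}
B(r,\theta)=\mu T_t\,\varrho^n\tilde B(\varrho r,\theta),\qquad
\tilde F=\frac{X_{tt}+(F\cdot\nabla)X}{T_t^2}-\frac{T_{tt}X_t}{T_t^3},
\end{equation}
where $\varrho=c|T_t|^{-1/2}$. Moreover, $T_{tt}=0$ unless $B=r^{2-n}B_0(\theta)$.
\end{theorem}

\begin{proof}
Let $y$ and $y'$ be the preimages of $w$ and $w'$ under the map $u\mapsto v$.
We use variations supported in the image of the set $a\ne0$.

{\bf Step 1: the order is zero.}
Suppose $k\ge1$ and $A_k\ne0$ at some jet.
By Lemma~\ref{main}(a), $A_kh$ is obtained from $h\circ v$ by a differential operator in $u$.
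Let $l$ be its maximal order and $P(u;\xi,\zeta)$ its symbol of order $l$.
Choose $u$ and orthonormal $e$, $e'$ such that $P(u;\cdot,e)$ and $P(u;\cdot,e')$ are nonzero polynomials.
Put $y=u-\varepsilon e$ and $y'=u-\varepsilon e'$.

Since $A_{2k}=0$, the right-hand side of \eqref{key} is $2\tilde Q(A_k(\xi)h,A_k(\xi')g)$.
Apply the resonance rule to the coefficient of $\delta^{(2l)}((u-y)\cdot(u-y'))$. It gives
\[
P(y;\xi,e')\,P(y';\xi',e)=0\quad\mbox{whenever}\quad p\cdot\xi+p'\cdot\xi'=0 .
\]
One of the factors must vanish on this whole hyperplane.
The hyperplane projects onto both the $\xi$-space and the $\xi'$-space, so that factor is the zero polynomial.
This is false for small $\varepsilon$. Hence we may take $k=0$.

{\bf Step 2: velocities are related by a similarity.}
Now $A_0h(u)=\mu(u)h(v)$ where $a\ne0$.
Therefore $\eta(u)$, and with it $\mu(u)$, depends on the profile only through $f(v)$.
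Let $J=\det(\p v/\p u)$. Equation~\eqref{key} reads
\begin{equation}\label{GG}
a(u)\mu(u)\,|J(y)J(y')|\,\Gamma(v,w,w')=\mu(y)\mu(y')\,\tilde\Gamma(u,y,y').
\end{equation}
Suppose that, at some jet, $\mu\ne0$ on a ball. Comparing supports in \eqref{GG}, we see that $u\mapsto v$ preserves right angles in this ball.
The same is then true of its differential $a^{-1}(b_u-v\otimes\nabla_ua)$.
If $\nabla_ua\ne0$, take a nonzero $e\perp\nabla_ua$.
The constant nonzero vector $b_ue$ would be orthogonal to $b_u\nabla_ua-|\nabla_ua|^2v$ for all $v$ in an open set, which is impossible.
So $a$ does not depend on $u$, and $v\mapsto u$ is a similarity with some ratio $\varrho$.

Equation \eqref{GG} becomes
\[
a\,\mu(u)B(r,\theta)=\mu(y)\mu(y')\,\varrho^n\tilde B(\varrho r,\theta)
\]
for every triangle $uyy'$ with a right angle at $u$.
It follows that $\mu$ vanishes nowhere. Passing to the opposite vertex of the rectangle, as before, shows that $\mu$ does not depend on $u$.
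A change of the profile leaves $\mu(u)$ unchanged for large $|u|$, so $\mu$ is the same for all profiles. Thus
\[
\eta=\mu(t,x)f(v)+\varphi^0(t,x,v),\qquad aB(r,\theta)=\mu\varrho^n\tilde B(\varrho r,\theta)
\]
on the open set $\cO'\subset\cO$ over which $A_0\not\equiv0$.

{\bf Step 3: the remaining equations.}
On $\cO'$ we have $\nabla_ua=0$. So locally $\tilde t=T(t)$, $a=1/T_t$, and $u$ is given by the formula for $\tilde v$ in \eqref{tr}, with $X=\tilde x(t,x)$.
In the variables $(t,x,v)$ the new transport operator has the form $a(\cT+Z\cdot\nabla_v)$, and $\tilde Q$ becomes $(a/\mu)Q$.
The quadratic terms of (T) cancel, and the variation of the rest is
\[
2Q(\varphi^0,h)=\mu Z\cdot\nabla_vh+(\cT\mu)h .
\]
By Lemma~\ref{nonlocal}, $\varphi^0=0$, $Z=0$, and $\mu$ is a nonzero constant on each component of $\cO'$.

Suppose a component has a boundary point in $\cO$. At this point choose $u$ with $a\ne0$, and let $h=1$ near $v$.
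By continuity $A_0h(u)=\mu\ne0$ there, so the point lies in $\cO'$, a contradiction.
Hence $\cO'$ is empty or equal to $\cO$.

The equation $Z=0$ means that $\tilde F=T_t^{-1}\cT u$. Splitting it with respect to $v$ gives
$\nabla^2X=0$, $2T_t\nabla X_t=T_{tt}\nabla X$ and the formula for $\tilde F$.
Since $v\mapsto u$ is a similarity, $X$ has the form~\eqref{tr}. The converse follows from the same computation.

If $T_{tt}\not\equiv0$, then $\varrho^{n-2}\tilde B(\varrho r,\theta)$ is independent of $\varrho$ on an interval.
So $\tilde B$ and $B$ are homogeneous of degree $2-n$ in $r$.
\end{proof}

The transformations with $T_{tt}=0$ act on the whole class~\eqref{B}.
In the terminology of~\cite{PI}, the others are conditional equivalence transformations, under the condition $B=r^{2-n}B_0(\theta)$.
An example is the kinetic form of Niederer's transformation~\cite{Niederer},
\[
\tilde t=\tan t,\qquad \tilde x=\frac{x}{\cos t},\qquad \tilde v=v\cos t+x\sin t,\qquad \tilde f=f,
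\]
which removes the harmonic force $F=-x$.
For every other kernel, including hard spheres, \eqref{trB} shows that a force can be removed only if it does not depend on $x$.
It also shows that the kernel is an invariant of nonconstant differential substitutions, up to rescaling $B$ and~$r$.

\section{Conclusion}

Within the class of objects that are local in space and time, the Boltzmann equation has only its classical
symmetries, conservation laws and equivalences. This holds for every differential order,
for arbitrary smooth nonlocal dependence on the velocity profile, and for all kernels and forces in the class~\eqref{B}.
In particular, convolution with a Maxwellian, which acts on homogeneous solutions for Maxwell molecules,
does not extend to a differential substitution of the inhomogeneous equation.

We have not treated symmetries that are nonlocal in $x$, or substitutions in which $\tilde t$ and $\tilde x$ depend on $f$.
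The Landau equation also needs a different argument, because its collision kernel vanishes when $v$, $w$ and $w'$ are distinct.

\end{document}
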